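\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{A short proof of the removable singularity theorem for $(-1)$-homogeneous solutions of stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yan proved that a singular ray of a $(-1)$-homogeneous solution of the stationary Navier-Stokes equations in three dimensions is removable if the velocity is $o(|\ln d|)$, where $d$ is the distance to the ray on the unit sphere. We give a short proof based on one explicit family of divergence free test fields. It needs no a priori estimate of the pressure, of the derivatives of the velocity, or of the energy. It does not need homogeneity either, so the same criterion removes a line singularity of an arbitrary stationary solution.
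\end{abstract}

\section{Introduction}\label{sec:intro}

The velocity $u$ and the pressure $p$ of a steady incompressible viscous flow in a region of $\R^3$ satisfy the Navier-Stokes equations
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
& -\Delta u+(u\cdot\nabla)u+\nabla p=0,\\
& \dive u=0.
\end{aligned}
\right.
\end{equation}
A solution is called \emph{$(-1)$-homogeneous} if the natural scaling of (\ref{eq:NS}) leaves it unchanged, that is, if $u(x)=\lambda u(\lambda x)$ and $p(x)=\lambda^2p(\lambda x)$ for all $\lambda>0$. We identify such a solution on a cone with its restriction to the unit sphere $\bS^2$. An isolated singular point on $\bS^2$ then stands for a singular ray in $\R^3$.

For $x=(x_1,x_2,x_3)$ we write $x'=(x_1,x_2,0)$ and $\rho=|x'|$, and we let $\Sigma=\{\rho=0\}$ be the $x_3$-axis. The south pole is $S=(0,0,-1)$, and $B_\delta(S)$ is the open ball of radius $\delta$ about it. Repeated indices are summed from $1$ to $3$.

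The basic examples of $(-1)$-homogeneous solutions are the jets of Landau \cite{Landau}. They are the only nonzero ones that are regular on all of $\bS^2$. This was shown by Tian and Xin \cite{TianXin} for axisymmetric solutions, and by \v{S}ver\'ak \cite{Sverak} in general. Axisymmetric solutions with singularities at the poles were studied by Li, Li and Yan in \cite{LLY1,LLY2}, and Yan \cite{Yan} recently classified the local ones with logarithmic growth. We refer to \cite{Survey} for a survey.

Removability of isolated singularities of (\ref{eq:NS}) is the subject of \cite{DE,Shapiro,CK,KK}. The result among these that is nearest to our problem is Shapiro's theorem in the plane \cite{Shapiro}, whose hypothesis is an averaged form of $u=o(\ln|x|)$. For line singularities in dimension five and higher, see Gui, Liu, Wang and Xie \cite{GLWX}. For singular rays in dimension three, Li, Li and Yan found the following criterion, and our purpose is to give a simpler proof of it.

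\begin{thm}[\cite{LLY}]\label{thm:main}
Suppose that $(u,p)$ is a $(-1)$-homogeneous solution of (\ref{eq:NS}) of class $C^2$ on $\bS^2\cap B_\delta(S)\setminus\{S\}$ for some $\delta>0$, and that
\begin{equation}\label{eq:hyp:sphere}
|u(x)|=o\big(|\ln\dist(x,S)|\big)\quad\text{as }x\to S\text{ on }\bS^2.
\end{equation}
Then $(u,p)$ has a $C^2$ extension to $\bS^2\cap B_\delta(S)$.
\end{thm}

\begin{rmk}
One cannot replace $o$ by $O$ in (\ref{eq:hyp:sphere}). There are homogeneous solutions for which $|u(x)|/|\ln\dist(x,S)|$ tends to any prescribed positive number, see \cite{LLY2,LLY}.
\end{rmk}

Our argument gives a more general statement, in which no homogeneity is assumed. For $a<b$ and $R>0$, let
\[
\Omega:=\{x\in\R^3\mid \rho<R,\ a<x_3<b\}.
\]

\begin{thm}\label{thm:line}
Suppose that $u\in C^2(\Omega\setminus\Sigma)$ and $p\in C^1(\Omega\setminus\Sigma)$ solve (\ref{eq:NS}) in $\Omega\setminus\Sigma$, and that
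\begin{equation}\label{eq:hyp}
m(\epsilon):=\sup_{x\in\Omega,\ 0<\rho<\epsilon}\frac{|u(x)|}{|\ln\rho|}\to0\quad\text{as }\epsilon\to0^+.
\end{equation}
Then $(u,p)$ extends to a $C^\infty$ solution of (\ref{eq:NS}) in $\Omega$.
\end{thm}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{LLY}. It first bounds $p$ and the derivatives of $u$ and $p$ near the ray by rescaled Stokes estimates. It then expands $p$ near the ray, using homogeneity, Poisson problems on horizontal discs and Laurent series. Next it proves an energy estimate and uses it to exclude the terms of order $1/\rho$ from the expansion. A cutoff argument and a bootstrap finish the proof.

We keep only a cutoff argument and a bootstrap. We put all derivatives on a divergence free test field $\varphi$, so that the pressure does not appear. We then subtract from $\varphi$ an explicit divergence free field $w$ that equals $\varphi$ near $\Sigma$ and vanishes for $\rho\ge\epsilon$. The main error is $\int u\cdot\Delta w$. The point is that the largest part of $\Delta w$ is a gradient, and so is orthogonal to $u$. What remains is small enough to be controlled by (\ref{eq:hyp}).

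The tools are classical. Removing a singular set by modifying test functions is the method of Bochner \cite{Bochner} and of Harvey and Polking \cite{HP}, and logarithmic cutoffs are also used in \cite{LLY}. Cutting off a vector potential to preserve the divergence condition goes back at least to Hopf \cite{Hopf}. Approximation of divergence free test fields is standard in the study of small obstacles; in that setting Lacave \cite{Lacave} showed that a curve in $\R^3$ has no effect on finite energy flows. Accompanying a test velocity by a test pressure is familiar from homogenization, see Allaire \cite{Allaire}. Our contribution is the particular pair $(w,q)$ in Lemma \ref{lem:test} and the cancellation it produces.

Section \ref{sec:proof} contains the proofs of both theorems. In Section \ref{sec:discussion} we comment on the growth condition.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

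We begin with a vector potential that vanishes on $\Sigma$. It comes from the usual homotopy formula in Poincar\'e's lemma, applied to the contraction of $\R^3$ onto $\Sigma$.

\begin{lem}\label{lem:potential}
Let $\varphi\in C^\infty(\R^3;\R^3)$ satisfy $\dive\varphi=0$, and define
\[
V(x):=\int_0^1(\varphi_1,\ \varphi_2,\ t\varphi_3)(tx_1,tx_2,x_3)\,dt.
\]
Then $\curl(V\times x')=\varphi$.
\end{lem}

\begin{proof}
We have $\dive V=\int_0^1t\,(\dive\varphi)(tx_1,tx_2,x_3)\,dt=0$. For any vector field $Y$,
\begin{equation}\label{eq:curl}
\big(\curl(V\times Y)\big)_i=\partial_j(V_iY_j-V_jY_i).
\end{equation}
Take $Y=x'$, and put $k=1$ if $i\in\{1,2\}$ and $k=2$ if $i=3$. The right hand side becomes
\[
kV_i+x'\cdot\nabla V_i=\int_0^1\frac{d}{dt}\Big(t^k\varphi_i(tx_1,tx_2,x_3)\Big)\,dt=\varphi_i(x).\qedhere
\]
\end{proof}

Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\epsilon<\min\{R,1/e\}$, set
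\[
\tau:=\frac{\ln\rho}{\ln\epsilon},\qquad \eta:=\chi(\tau),\qquad T_\epsilon:=\Omega\cap\{\rho<\epsilon\},\qquad A_\epsilon:=\Omega\cap\{\epsilon^2<\rho<\epsilon\}.
\]
Then $\eta$ is a smooth function on $\R^3$, equal to $1$ for $\rho\le\epsilon^2$ and to $0$ for $\rho\ge\epsilon$. Since $|\ln\epsilon|>1$, the chain rule gives
\begin{equation}\label{eq:eta}
|\nabla^k\eta|\le C\rho^{-k},\qquad k=0,1,2.
\end{equation}
Here and below, $C$ may depend on $\chi$ and on the test function under consideration, but not on $\epsilon$.

\begin{lem}\label{lem:test}
Let $\varphi\in C_c^\infty(\Omega;\R^3)$ satisfy $\dive\varphi=0$. Extend it by zero, let $V$ be as in Lemma \ref{lem:potential}, and define
\[
Y:=\eta x',\qquad w:=\curl(V\times Y),\qquad q:=V\cdot\Delta Y.
\]
Then $w$ and $q$ are smooth and vanish outside $T_\epsilon$, while $\varphi-w$ and $q$ have compact support in $\Omega\setminus\Sigma$. Moreover,
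\begin{equation}\label{eq:key}
|\nabla w|\le\frac{C}{\rho},\qquad |\Delta w+\nabla q|\le\frac{C}{\rho}+\frac{C\,\mathbf{1}_{A_\epsilon}}{\rho^2|\ln\epsilon|^2}.
\end{equation}
\end{lem}

\begin{proof}
The field $V$ is bounded together with each of its derivatives, and it vanishes when $x_3$ lies outside a compact subinterval of $(a,b)$. For $\rho\ge\epsilon$ we have $Y=0$. For $\rho<\epsilon^2$ we have $Y=x'$, so there $q=0$, and $w=\varphi$ by Lemma \ref{lem:potential}. This proves the assertions about supports.

By (\ref{eq:eta}), and since $\rho<1$ on the support of $Y$,
\[
|Y|+|\nabla Y|+|\nabla^2Y|\le C/\rho.
\]
This gives the bound for $\nabla w$. Now expand $\Delta w+\nabla q$ by (\ref{eq:curl}) and Leibniz's rule. Each term with at most two derivatives on $Y$ is bounded by $C/\rho$. Writing out the terms with three derivatives on $Y$, we get
\begin{equation}\label{eq:cancel}
\Delta w_i+\partial_iq=V_i\,\Delta\dive Y+V_j\,\Delta(\partial_iY_j-\partial_jY_i)+E_i,\qquad |E_i|\le C/\rho.
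\end{equation}
The middle term is zero, because $Y$ is the gradient of a function of $\rho$. For the first term, we compute
\[
\dive Y=2\eta+\rho\,\partial_\rho\eta=2\chi(\tau)+\frac{\chi'(\tau)}{\ln\epsilon}.
\]
Away from $\Sigma$ we have $\Delta\tau=0$ and $|\nabla\tau|=1/(\rho|\ln\epsilon|)$. Hence
\[
\Delta\dive Y=\frac{1}{\rho^2|\ln\epsilon|^2}\Big(2\chi''(\tau)+\frac{\chi'''(\tau)}{\ln\epsilon}\Big).
\]
The last factor is bounded, and it vanishes unless $\epsilon^2<\rho<\epsilon$. This proves (\ref{eq:key}).
\end{proof}

\begin{lem}\label{lem:weak}
Under the assumptions of Theorem \ref{thm:line}, $u\in L^s_{loc}(\Omega)$ for every $1<s<\infty$, and
\begin{equation}\label{eq:weak}
\dive u=0,\qquad \curl\big(\Delta u-\dive(u\otimes u)\big)=0
\end{equation}
in the sense of distributions in $\Omega$.
\end{lem}

\begin{proof}
By (\ref{eq:hyp}), $|u|\le|\ln\rho|$ for small $\rho$. Integrating in cylindrical coordinates, we find that $u\in L^s_{loc}(\Omega)$ and that, as $\epsilon\to0$,
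\begin{align*}
I_\epsilon&:=\int_{T_\epsilon}\frac{|u|+|u|^2}{\rho}\,dx\to0,\\
J_\epsilon&:=\frac{1}{|\ln\epsilon|^2}\int_{A_\epsilon}\frac{|u|}{\rho^2}\,dx
\le\frac{2\pi(b-a)\,m(\epsilon)}{|\ln\epsilon|^2}\int_{\epsilon^2}^{\epsilon}\frac{|\ln\rho|}{\rho}\,d\rho=3\pi(b-a)\,m(\epsilon)\to0.
\end{align*}

Let $\psi\in C_c^\infty(\Omega)$. The function $(1-\eta)\psi$ has compact support in $\Omega\setminus\Sigma$, where $\dive u=0$. So by (\ref{eq:eta}),
\[
\Big|\int_\Omega u\cdot\nabla\psi\Big|=\Big|\int_\Omega u\cdot\nabla(\eta\psi)\Big|\le CI_\epsilon\to0.
\]
This is the first equation in (\ref{eq:weak}).

For $\varphi\in C_c^\infty(\Omega;\R^3)$, write
\[
N(\varphi):=\big\langle\Delta u-\dive(u\otimes u),\varphi\big\rangle=\int_\Omega\big(u\cdot\Delta\varphi+u_iu_j\partial_j\varphi_i\big).
\]
Suppose that $\dive\varphi=0$, and take $w$ and $q$ from Lemma \ref{lem:test}. The field $\varphi-w$ is divergence free and has compact support in $\Omega\setminus\Sigma$, where $\Delta u-\dive(u\otimes u)=\nabla p$. Thus $N(\varphi-w)=0$. We also have $\int_\Omega u\cdot\nabla q=0$. Therefore, by (\ref{eq:key}),
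\[
|N(\varphi)|=|N(w)|=\Big|\int_{T_\epsilon}\big(u\cdot(\Delta w+\nabla q)+u_iu_j\partial_jw_i\big)\Big|\le C(I_\epsilon+J_\epsilon)\to0.
\]
So $N(\varphi)=0$. Choosing $\varphi=\curl\Psi$ with an arbitrary $\Psi\in C_c^\infty(\Omega;\R^3)$ gives the second equation in (\ref{eq:weak}).
\end{proof}

The remaining step uses the standard interior $L^s$ regularity for the bi-Laplacian, in the following form.

\medskip

\noindent\emph{Fact.} Let $k\ge0$ be an integer and $1<s<\infty$. If a distribution $v$ in $\Omega$ satisfies $\Delta^2v=\sum_{|\alpha|=3}\partial^\alpha f_\alpha$ with $f_\alpha\in W^{k,s}_{loc}(\Omega)$, then $v\in W^{k+1,s}_{loc}(\Omega)$.

\medskip

We recall why it holds. Let $\Gamma=-|x|/(8\pi)$ be the fundamental solution of $\Delta^2$, and let $\zeta\in C_c^\infty(\Omega)$. The kernels $\partial^\alpha\Gamma$, $|\alpha|=3$, are $(-2)$-homogeneous and smooth away from the origin. By the Calder\'on-Zygmund inequality \cite{CZ}, $v_0:=\sum_\alpha\partial^\alpha\Gamma*(\zeta f_\alpha)$ lies in $W^{k+1,s}_{loc}(\R^3)$. On any open set where $\zeta=1$, the difference $v-v_0$ is biharmonic and hence smooth.

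\begin{proof}[Proof of Theorem \ref{thm:line}]
Take the curl of the second equation in (\ref{eq:weak}). Since $\curl\curl=\nabla\dive-\Delta$ and $\dive u=0$, we obtain
\begin{equation}\label{eq:bilap}
\Delta^2u=-\curl\curl\dive(u\otimes u)
\end{equation}
in the sense of distributions in $\Omega$. Let $X_k:=\bigcap_{1<s<\infty}W^{k,s}_{loc}(\Omega)$. By Leibniz's rule and H\"older's inequality, $X_k$ is closed under products. Thus $u\in X_k$ implies $u\otimes u\in X_k$, and then $u\in X_{k+1}$ by (\ref{eq:bilap}) and the Fact. Lemma \ref{lem:weak} gives $u\in X_0$. So $u$ belongs to every $X_k$, and by Sobolev embedding it extends smoothly to $\Omega$.

The field $\Delta u-\dive(u\otimes u)$ is now smooth and curl free in the convex set $\Omega$. It therefore equals $\nabla\tilde p$ for some $\tilde p\in C^\infty(\Omega)$. On the connected set $\Omega\setminus\Sigma$ we have $\nabla\tilde p=\nabla p$. After adding a constant, $\tilde p$ extends $p$, and $(u,\tilde p)$ solves (\ref{eq:NS}) in $\Omega$.
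\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a=-2$, $b=-1/2$, and $R<1$ so small that $x/|x|\in B_\delta(S)$ for all $x\in\Omega$. For $x\in\Omega\setminus\Sigma$ we have
\[
|u(x)|\le2\,\big|u(x/|x|)\big|,\qquad \rho/3\le\dist(x/|x|,S)\le3\rho.
\]
So (\ref{eq:hyp:sphere}) implies (\ref{eq:hyp}). By Theorem \ref{thm:line}, $(u,p)$ extends smoothly to $\Omega$, which is a neighborhood of $S$ in $\R^3$. Restricting to $\bS^2$ completes the proof.
\end{proof}

\section{Discussion on the growth condition}\label{sec:discussion}

\subsection{How the condition is used}

The term $\nabla q$ in Lemma \ref{lem:test} is what allows logarithmic growth. Without it, (\ref{eq:cancel}) would contain $(V\cdot\nabla)\Delta Y$, which in general has size $\rho^{-2}|\ln\epsilon|^{-1}$ in $A_\epsilon$. Estimating its absolute value would give only $N(\varphi)=o(|\ln\epsilon|)$, which says nothing. Adding $\nabla q$ gains the missing factor $|\ln\epsilon|^{-1}$.

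Assumption (\ref{eq:hyp}) entered only in the first paragraph of the proof of Lemma \ref{lem:weak}. It can therefore be replaced in Theorem \ref{thm:line} by the integral conditions
\begin{equation}\label{eq:mean}
u\in L^s(\Omega)\ \text{ for all }1<s<\infty,\qquad \liminf_{\epsilon\to0^+}\frac{1}{|\ln\epsilon|^2}\int_{A_\epsilon}\frac{|u|}{\rho^2}\,dx=0.
\end{equation}
Indeed, $I_\epsilon\to0$ by H\"older's inequality, since $1/\rho\in L^{3/2}(\Omega)$, and it is enough that $J_\epsilon\to0$ along a sequence.

\subsection{An example}

Once homogeneity is dropped, a classical parallel flow shows that the criterion is sharp.

\begin{example}
For $c>0$, let $u=(0,0,c\ln\rho)$ and $p=0$. Away from $\Sigma$, each of $\Delta u$, $(u\cdot\nabla)u$ and $\dive u$ vanishes, so (\ref{eq:NS}) holds. The singularity is not removable, because $u$ is unbounded. Here $m(\epsilon)=c$ and $J_\epsilon=3\pi(b-a)c$. Hence neither in (\ref{eq:hyp}) nor in (\ref{eq:mean}) is it enough for the limit to be small.
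\end{example}

\end{document}
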